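# A short proof that Pic(Eₙ/I) = ℤ/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy, Li and Zhang proved that the Picard group of a quotient of an even regular local $\mathbb E_2$-ring by powers of its parameters is generated by the suspension of the unit. We give a direct proof, which consists of a rank count and Nakayama's lemma. It applies to every $R$-linear autoequivalence of the module category, so the quotient need not be an $\mathbb E_2$-ring.

## 1. Introduction

Let $R$ be an $\mathbb E_2$-ring with $\pi_*R$ even. Let $x_1,\dots,x_m$ be a homogeneous regular sequence such that $k=\pi_*R/(x_1,\dots,x_m)$ is a graded field. Fix integers $a_i\geq 1$, and put
$$A=R/(x_1^{a_1},\dots,x_m^{a_m}),\qquad B=R/(x_1,\dots,x_m).$$
These carry the $\mathbb E_1$-$R$-algebra structures of [LLZ, §2.3], which we recall in §2.

**Theorem 1** (Levy–Li–Zhang). *For any $\mathbb E_2$-refinement of the $\mathbb E_1$-$R$-algebra $A$, the group $\operatorname{Pic}(A)$ is generated by $\Sigma A$.*

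If $R=E_n$ is a Lubin–Tate theory, then $A$ is nonzero, even and $2$-periodic. Hence
$$\operatorname{Pic}\big(E_n/(p^{a_1},v_1^{a_2},\dots,v_{n-1}^{a_n})\big)=\mathbb Z/2 .$$

**Previous work.** For even periodic $\mathbb E_\infty$-rings with complete regular local homotopy, $\operatorname{Pic}(R)$ itself was computed by Baker–Richter [BR] and Mathew–Stojanoska [MS]. Theorem 1 appears in [LLZ, §2.3], for $\pi_*R$ complete, Noetherian and local. That proof, the only one I know, introduces relative module spaces and bounds them using oriented pullbacks of categories and Land–Tamme's Milnor contexts. It then constructs a descent tower of $\mathbb E_1$-rings, identifies it with the tower of quotients, and inducts on the exponents.

**What is new.** We use none of that machinery and no result of [LLZ], and we prove a stronger statement.

Write $\otimes$ for the monoidal product of $\mathrm{Mod}_R$. We never commute two factors of $\otimes$. The category $\mathrm{Mod}_R$ acts on the right of the category $\mathrm{Mod}_A$ of left $A$-modules. Call an autoequivalence $\Phi$ of $\mathrm{Mod}_A$ *$R$-linear* if $\Phi(X\otimes Y)\simeq\Phi(X)\otimes Y$, naturally in $X\in\mathrm{Mod}_A$ and $Y\in \mathrm{Mod}_R$.

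**Theorem 2.** *Every $R$-linear autoequivalence of $\mathrm{Mod}_A$ sends $A$ to a shift of $A$.*

*Theorem 2 implies Theorem 1.* An $\mathbb E_2$-refinement of the $R$-algebra $A$ gives a map of $\mathbb E_2$-rings $R\to A$ inducing the algebra structure. Then $\mathrm{Mod}_A$ has a monoidal product $\boxtimes$, and $X\otimes Y\simeq X\boxtimes(A\otimes Y)$. If $M$ is invertible, then $M\boxtimes-$ is an autoequivalence sending $A$ to $M$. It is $R$-linear by associativity. ∎

Sections 2 and 3 contain the whole proof. The appendix, which is not needed for these theorems, also treats $\mathbb E_2$-structures on the underlying ring of $A$ that have no compatibility with $R$.

## 2. Two properties of the quotient

We first recall the construction. Let $\mathbb S[x_i]$ be the graded $\mathbb E_2$-ring of [L, HW], which is the sphere $S^{j|x_i|}$ in each weight $j\ge0$. Put
$$P=\mathbb S[x_1]\wedge\dots\wedge\mathbb S[x_m],\qquad Q=\mathbb S[x_1^{a_1}]\wedge\dots\wedge\mathbb S[x_m^{a_m}].$$
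Both are $\mathbb Z^m$-graded and augmented over $\mathbb S$. The construction fixes an $\mathbb E_2$-map $P\to R$ realizing the elements $x_i$, and sets
$$A=R\otimes_Q\mathbb S,\qquad B=R\otimes_P\mathbb S .$$
These are algebras in $\mathrm{Mod}_R$ because base change along an $\mathbb E_2$-map is monoidal.

We have $A=R\otimes_P\Lambda$, where $\Lambda=P\otimes_Q\mathbb S$ consists of one even sphere in each weight $b$ with $0\le b_i<a_i$. The augmentation $\Lambda\to\mathbb S$ gives an algebra map $A\to B$. By regularity,
$$\pi_*A=\pi_*R/(x_1^{a_1},\dots,x_m^{a_m}),\qquad \pi_*B=k.$$

**Lemma 3.**

(a) *The fiber $J$ of $A\to B$ has a finite filtration by right $A$-modules whose quotients are even shifts of $B$.*

(b) *There are maps $\tau_i\colon A\to\Sigma^{d_i}A$ of $A$-bimodules in $\mathrm{Mod}_R$ whose fibers $T_i$ satisfy*
$$T_1\otimes_A\cdots\otimes_AT_m\simeq A\otimes A .$$

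*Proof.* The graded algebras above are $\mathbb S$ in weight zero and otherwise live in positive weights. So a graded module or bimodule which consists of one sphere in one weight is a shift of $\mathbb S$. Indeed, both are the truncation, to its lowest weight, of the free module or bimodule on that sphere.

(a) Filter the fiber of $\Lambda\to\mathbb S$ by weight, in lexicographic order. Each quotient is one even sphere in one weight, hence an even shift of the right $\Lambda$-module $\mathbb S$. Apply $R\otimes_P-$.

(b) Let $y=x_i^{a_i}$. The module $\mathbb S$ is the cofiber of $y$ on $\mathbb S[y]$. Thus the fiber of the multiplication $\mathbb S\otimes_{\mathbb S[y]}\mathbb S\to\mathbb S$ is the single sphere $S^{|y|+1}$, in the weight of $y$. Forgetting weights, we get a fiber sequence of $\mathbb S$-bimodules in $\mathbb S[y]$-modules
$$\mathbb S\otimes_{\mathbb S[y]}\mathbb S\longrightarrow\mathbb S\longrightarrow\Sigma^{|y|+2}\mathbb S .$$
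Smash it with $\mathbb S$ in the other variables to get a fiber sequence $F_i\to\mathbb S\to\Sigma^{d_i}\mathbb S$ of $\mathbb S$-bimodules in $Q$-modules. Tensor products of such smash products are computed one variable at a time. So the bimodule tensor product of $F_1,\dots,F_m$ is $\mathbb S\otimes_Q\mathbb S$. Apply $R\otimes_Q-$. ∎

The $\tau_i$ are analogues of the Gulliksen–Eisenbud operators of a complete intersection [E, BG]. A similar weight argument is used in [BM]. The next lemma is the usual Nakayama argument.

**Lemma 4.** *Let $X$ be a left $A$-module. If $B\otimes_AX=0$, then $X=0$. If $B\otimes_AX\simeq B$ as a $B$-module, then $X\simeq A$.*

*Proof.* Consider the fiber sequence $J\otimes_AX\to X\to B\otimes_AX$. By Lemma 3(a), the first term is a finite extension of even shifts of the last. This proves the first claim.

If $B\otimes_AX\simeq B$, it also shows that $\pi_{-1}(J\otimes_AX)=0$. So the generator of $B\otimes_AX$ lifts to a map $A\to X$. The cofiber of this map vanishes by the first claim. ∎

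## 3. Proof of Theorem 2

Let $\Phi$ be an $R$-linear autoequivalence, and put $M=\Phi(A)$ and $N=\Phi^{-1}(A)$. In a product $X\otimes Y$, the algebra $A$ acts on $X$, and $Y$ is regarded only as an $R$-module.

**Step 1: $A\otimes M\simeq M\otimes C$ for a finite cell $R$-module $C$.**

Since $\pi_*R\to\pi_*A$ is onto, every $A$-module map $A\to\Sigma^dA$ has the form $A\otimes r$ for some $r\colon R\to\Sigma^dR$. Applying $\Phi$, we see that every $A$-module map $M\to\Sigma^dM$ has the form $M\otimes r$.

In particular, $\tau_i\otimes_AM\simeq M\otimes r_i$ for some $r_i$. Taking fibers gives
$$T_i\otimes_AM\simeq M\otimes C_i,\qquad C_i=\operatorname{fib}(r_i).$$
Use this for $i=m,\dots,1$ in turn, and put $C=C_1\otimes\dots\otimes C_m$. By Lemma 3(b),
$$A\otimes M\simeq T_1\otimes_A\cdots\otimes_AT_m\otimes_AM\simeq M\otimes C. \tag{1}$$
Applying $\Phi^{-1}$ to (1) gives
$$N\otimes M\simeq A\otimes C. \tag{2}$$

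**Step 2: count ranks.**

Since $\pi_*B$ is a graded field, every left $B$-module $V$ is a sum of shifts of $B$. Let $\operatorname{rk}V$ be the number of summands. For any $R$-module $Y$, we then have
$$\operatorname{rk}(V\otimes Y)=\operatorname{rk}V\cdot\operatorname{rk}(B\otimes Y).$$
Put $\mu=\operatorname{rk}(B\otimes M)$ and $c=\operatorname{rk}(B\otimes C)\le 2^m$. Applying $B\otimes_A-$ to (1) and (2) gives
$$\mu=\operatorname{rk}(B\otimes_AM)\cdot c,\qquad \operatorname{rk}(B\otimes_AN)\cdot\mu=c .$$
The module $A\otimes M$ is nonzero, since it has $M$ as an $R$-module retract. So $\mu\neq0$ by Lemma 4, and hence $0<c<\infty$. Therefore
$$\operatorname{rk}(B\otimes_AN)\cdot\operatorname{rk}(B\otimes_AM)=1 .$$
Thus $B\otimes_AM$ is a shift of $B$. By Lemma 4, $M$ is a shift of $A$. ∎

**Remark.** In [LLZ], the rank of $B\otimes_AM$ is found by commuting $M$ past $B$ in $M^\vee\otimes_AB\otimes_AM$. This is formal when $B$ is an algebra over the $\mathbb E_2$-ring $A$. However, the construction supplies only an $\mathbb E_1$-map $A\to B$, and one cannot expect more in general. For example, the algebra $KU/2$ of [BL] has topological Hochschild cohomology $KU^\wedge_2$, so it is not an algebra over any $KU/2^a$. Steps 1 and 2 use only the $\mathbb E_1$-map.

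## Appendix. $\mathbb E_2$-structures unrelated to $R$

One might read "refinement" more loosely, asking only that the $\mathbb E_2$-structure refine the underlying $\mathbb E_1$-*ring* of $A$. Then $M\boxtimes-$ is not visibly $R$-linear. The conclusion still holds, by a trace argument in the spirit of [BC].

**Proposition 5.** *For any $\mathbb E_2$-ring structure refining the $\mathbb E_1$-ring $A$, every invertible module $M$ is a shift of $A$.*

*Proof.* By Lemma 4, it suffices to show that $H=\pi_*(B\otimes_AM)$ has dimension one over $k$. Its dimension is finite because $M$ is compact.

*Setup.* Write $[X,Y]$ for graded maps of $A$-modules. This is a $\pi_*R$-module via $-\otimes r$. The module $M$ is a compact generator, and $E=[M,M]\cong\pi_*A$. So $E$ is even, commutative, local and self-injective, of length $n=a_1\cdots a_m$. For $r\in\pi_*R$, the endomorphisms $M\otimes r$ and $M\boxtimes r$ agree on $\pi_*M$, so they differ by a non-unit. Hence $E$ also has length $n$ over $\pi_*R$, with composition factors shifts of $k$.

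Shearing suspends weight $j$ by $j|x_i|$. It is an $\mathbb E_2$-monoidal autoequivalence of graded spectra carrying $\mathbb S[t_i]=\Sigma^\infty_+\mathbb N$ to $\mathbb S[x_i]$ [ABM, §3]. So $\Lambda$ is the shearing of the graded $\mathbb E_\infty$-ring
$$L=\mathbb S[t_1,\dots,t_m]/(t_1^{a_1},\dots,t_m^{a_m}).$$
Given a graded $L$-module $U$, regard it as a bimodule, shear it, and apply $R\otimes_P-$. This is a monoidal, colimit-preserving functor to $A$-bimodules in $\mathrm{Mod}_R$. It gives an $R$-linear action $U\cdot X$ on $\mathrm{Mod}_A$, with $\mathbb S\cdot X=B\otimes_AX$. Weight shifts act by even suspensions, and we suppress them.

Put $G(U)=[M,U\cdot M]$. This is a homology theory with products on graded $L$-modules, and
$$G(L)=E,\qquad G(\mathbb S)=\operatorname{End}_k(H).$$
Let $\xi_i\in E$ be the image of $t_i$, and put $s=\prod_i\xi_i^{a_i-1}$. The top monomial defines a map $\sigma\colon\mathbb S\to L$ with $G(\sigma)(1)=s$. Write $U^*=\operatorname{Hom}_L(U,L)$. Pairing complementary monomials makes $L$ self-dual over $\mathbb S$, so $\sigma$ identifies $\mathbb S$ with $\mathbb S^*$.

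*(i) The number $\chi=\dim H_{\rm even}-\dim H_{\rm odd}$ is $\pm1$.*

The module $L$ is filtered by $n$ copies of $\mathbb S$. Apply $G$ and take even length minus odd length. This gives $n=n\chi^2$.

*(ii) A perfect pairing on $G(\mathbb S)$.*

Choose a homogeneous $\pi_*R$-linear map $\lambda$ from $E$ to the injective hull of $k$ that is nonzero on the socle. Since $M$ is a compact generator and $E$ is self-injective,
$$[X,M]=\operatorname{Hom}_E([M,X],E).$$
So composition followed by $\lambda$ pairs $[X,M]$ and $[M,X]$ perfectly whenever the latter has finite length.

For compact $X$, the map $\sigma\colon B\otimes_AX\to X$ is adjoint to an equivalence $B\otimes_AX\to\operatorname{Hom}_A(B,X)$. It suffices to check this for $X=A$, where it is the identification of $k$ with the socle of the self-injective ring $\pi_*A$.

Consequently $\operatorname{End}_k(H)\cong[B\otimes_AM,M]$, and the pairing $(\varphi,\psi)\mapsto\lambda G(\sigma)(\varphi\psi)$ on $\operatorname{End}_k(H)$ is perfect. Writing $\operatorname{str}$ for the supertrace, we obtain an invertible $g\in\operatorname{End}_k(H)$ of even degree with
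$$\lambda G(\sigma)(\varphi)=\operatorname{str}(g\varphi).$$

*(iii) The element $s$ is nonzero.*

Let $U$ lie in the thick subcategory generated by the weight shifts of $\mathbb S$; this subcategory contains $L$. Since $L$ is $\mathbb E_\infty$, evaluation lets us multiply $\varphi\in G(U^*)$ and $\psi\in G(U)$ in either order, with values in $E$. The two pairings
$$\lambda(\varphi\psi)\qquad\text{and}\qquad(-1)^{|\varphi||\psi|}\lambda(\psi\varphi)$$
are natural in $U$ and compatible with suspension. They are perfect for $U=\mathbb S$ by (ii), hence for all such $U$ by the five lemma. So there is a natural automorphism $\nu$ of $G$ on this subcategory, commuting with suspension, such that
$$\lambda(\varphi\psi)=(-1)^{|\varphi||\psi|}\lambda(\nu(\psi)\varphi).$$

Since $E$ is commutative, $\nu$ is the identity on $G(L)$. It is therefore unipotent on $G(U)$ for every finite cell $L$-module $U$. As $\mathbb S$ is a filtered colimit of these, $\nu$ is unipotent on the finite-dimensional space $G(\mathbb S)$.

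On that space, $\nu(\psi)=g^{-1}\psi g$. Hence $g$ has a single eigenvalue $\alpha\ne0$ over an algebraic closure of the fraction field of $k$. By (i),
$$\lambda(s)=\operatorname{str}(g)=\alpha\chi\neq0 .$$

*(iv) Conclusion.*

Consider the $n$ monomials $\xi^b$ with $0\le b_i<a_i$. None lies in the ideal generated by the others of equal or greater total degree. Otherwise, since $\xi_i^{a_i}=0$, multiplying by the complementary monomial would give $s=0$.

As $E$ has length $n$, its $(\xi)$-adic associated graded ring is therefore $k[t]/(t^a)$, where $(t^a)=(t_1^{a_1},\dots,t_m^{a_m})$. It follows that $\operatorname{Tor}^{\mathbb Z[t]/(t^a)}_*(E,\mathbb Z)$ is $k$, concentrated in homological degree zero. This is the $E^2$-page of the spectral sequence computing $G(\mathbb S)$ from the bar resolution of $\mathbb S$ over $L$. Thus $\operatorname{End}_k(H)=k$, and $H$ has dimension one. ∎
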